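\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bfm}{\mathbf{m}}

\begin{document}

\title{Why does the chromatic number of a random graph vary?\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckel and Riordan proved that, for fixed $0<p<1$ and $c<1/2$, no sequence of intervals of length $n^c$ contains the chromatic number of $G_{n,p}$ with high probability. Their proof depends on Heckel's sharp estimate for the chromatic number, and hence on a long second moment calculation.

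We give a short proof which does not assume that estimate. A single inequality about planted independent sets replaces both the second moment calculation and the coupling argument. We obtain the theorem for every $p$, together with its quantitative form, in which we improve the constant. We also give a short proof of Heckel and Riordan's conditional lower bound of order $\sqrt n\log\log n/\log^3 n$.
\end{abstract}

\section{Introduction}

A set of vertices in a graph $G$ is \emph{independent} if it spans no edge, and the \emph{chromatic number} $\chi(G)$ is the least number of independent sets into which the vertices can be partitioned. Let $G_{n,p}$ be the random graph on $[n]=\{1,\dots,n\}$ in which pairs are joined independently with probability $p$, where $0<p<1$ is fixed. How long must an interval be if it is to contain $\chi(G_{n,p})$ \emph{with high probability} (whp), that is, with probability tending to $1$? We first recall what is known, and then state the results for which we give new proofs.

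\subsection{Past results and questions}

Write $q=1-p$ and $b=1/q$. Bollob\'as~\cite{B88} showed that whp $\chi(G_{n,p})\sim n/(2\log_b n)$. The fluctuations are much smaller than this, as Shamir and Spencer found by applying Azuma's inequality to the vertex exposure martingale.

\begin{theorem}[\cite{SS}]\label{thm:SS}
For all $n$, $p$ and $\lambda>0$,
\[
 \Pr\bigl(|\chi(G_{n,p})-\E\chi(G_{n,p})|\ge\lambda\bigr)\le 2e^{-\lambda^2/(2n)}.
\]
\end{theorem}

So intervals of length about $\sqrt n$ suffice, and Alon saved a further factor of $\log n$ (see~\cite{Scott}). Bollob\'as and Erd\H{o}s asked for lower bounds; see~\cite{B04}. The first was found by Heckel~\cite{H21}, who showed that for $p=1/2$ and $c<1/4$, length $n^c$ does not suffice. Heckel and Riordan~\cite{HR} then reached the optimal exponent $1/2$, for every $p$.

Both papers rely on Heckel's theorem~\cite{H18} determining $\chi(G_{n,p})$ up to an error $o(n/\log^2n)$. This is by far the hardest ingredient. Its proof occupies a paper of over forty pages, and treats three ranges of a second moment sum by different methods.

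\subsection{Main results}

Our aim is a short and complete proof of the following theorem. The only result about random graphs that we assume is Theorem~\ref{thm:SS}.

\begin{theorem}[{\cite[Theorem 5]{HR}}]\label{thm:main}
Let $0<p<1$ and $c<1/2$ be constants. If deterministic intervals $[s_n,t_n]$ contain $\chi(G_{n,p})$ whp, then $t_n-s_n>n^c$ for infinitely many $n$.
\end{theorem}

As in~\cite{HR}, this follows from a quantitative statement. Put
\[
 u=\frac{2}{\log b},\qquad \gamma(n)=u\log\frac{n}{u\log n},\qquad
 \alpha_0(n)=\gamma(n)+u+1,\qquad \alpha(n)=\lfloor\alpha_0(n)\rfloor.
\]
Thus $\alpha(n)$ is the usual approximation to the independence number, and $u\ge1$ exactly when $p\le1-1/e^2$. The expected number of independent sets of size $j$ is
\[
 \mu_j=\mu_j(n)=\binom nj q^{\binom j2},
\]
and we abbreviate $\mu_{\alpha(n)}(n)$ to $\mu(n)$.

\begin{theorem}\label{thm:local}
Let $p,\eps\in(0,1)$ and $0<C<\frac12\eps\log b$ be constants, and suppose that
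\begin{equation}\label{eq:intervals}
 \Pr\bigl(s_n\le\chi(G_{n,p})\le t_n\bigr)\ge0.9\quad\text{for all large }n.
\end{equation}
Let $n\to\infty$ through integers with $\mu(n)\le n^{1-\eps}$. If $p>1-1/e^2$, require also that $\mu(n)\ge n^{u+\eps}$. Then there are integers $n^*\sim n$ with
\[
 t_{n^*}-s_{n^*}>C\,\frac{\sqrt{\mu(n^*)}}{\log n^*}.
\]
\end{theorem}

The case $p\le1-1/e^2$ and $C=\frac19\eps\log b$ is \cite[Theorem 6]{HR}.

The strategy of planting independent sets to compare different values of $n$, and summing the resulting inequalities, is due to Heckel~\cite{H21} and Heckel and Riordan~\cite{HR}. From~\cite{H18} we take the use of colour classes of almost equal size, and the classification of pairs of colourings by their intersections. Combining a weak second moment bound with concentration is an idea of Frieze~\cite{F}, also used in~\cite{H18}. Second moments of likelihood ratios are a standard tool for planted structures; see, for example,~\cite{AALRS}.

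The simplification comes from Lemma~\ref{lem:plant}, which treats all intersection patterns by one count, and from the elementary inequality~\eqref{eq:linear}, which lets us apply it to a whole colouring. Much finer second moment estimates, with much longer proofs, appear in~\cite{HP} and, for cocolourings, in~\cite{P}. In particular, the term $k^2/\mu_a$ in our bound has a counterpart in~\cite{HP}.

\subsubsection*{A sharper bound}

For $p=1/2$, Heckel and Riordan also proved a conditional refinement. Let $\chi_h(G)$ be the least number of independent sets of size at most $h$ that partition the vertices of $G$. Let $E_{n,k,h}$ be the expected number of unordered partitions of $G_{n,1/2}$ into $k$ non-empty independent sets of size at most $h$, and let $k_h(n)=\min\{k:E_{n,k,h}\ge1\}$.

\begin{theorem}[{\cite[Theorem 8]{HR}}]\label{thm:log}
Let $p=1/2$. Assume that, whenever $\mu_a(n)=\Theta(n/\log^2n)$, whp
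\begin{equation}\label{eq:hyp}
 \chi_{a-1}(G_{n,1/2})=k_{a-1}(n)+o(n\log\log n/\log^4n).
\end{equation}
Then, for an absolute constant $c>0$, any intervals satisfying \eqref{eq:intervals} have
\[
 t_n-s_n\ge c\,\frac{\sqrt n\log\log n}{\log^3n}\quad\text{for infinitely many }n.
\]
\end{theorem}

The hypothesis follows from a result of Heckel and Panagiotou~\cite[Theorem 1.2]{HP}. We do not reprove it, and it plays no part in Theorems~\ref{thm:main} and~\ref{thm:local}, which are proved in \S\ref{s:proofs}. The short proof of Theorem~\ref{thm:log} is in \S\ref{s:log}.

\section{Proofs}\label{s:proofs}

Throughout, $p$ is fixed, $n$ is large and $G_n=G_{n,p}$. The intervals $[s_n,t_n]$ satisfy \eqref{eq:intervals}, and $\ell_n=t_n-s_n$.

\subsection{Proof outline}

Suppose that we plant $k$ disjoint independent sets of size $a$ in $G_n$. We shall show that an event which is likely after planting had probability at least about $\exp(-k^2/\mu_a)$ before, up to a correction for disjointness.

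We use this twice. Planting $\sqrt{\mu_\alpha}$ sets of size $\alpha$ costs only a constant factor. It follows that, if the intervals $[s_n,t_n]$ are short, they advance at a rate of at most about $1/\alpha$ per vertex. Planting an entire colouring costs a factor $\exp(n^{1-\Omega(1)})$, which Theorem~\ref{thm:SS} can absorb. This locates $\chi(G_n)$ well enough to show that the true rate exceeds $1/\alpha$ by order $1/\alpha^2$. The lengths of the intervals must make up the difference.

\subsection{The planting lemma}

Fix $k$ positive integers with sum at most $n$. Let $\pi$ be a uniformly random sequence of disjoint subsets of $[n]$, called \emph{parts}, with these sizes, chosen independently of $G_n$. The \emph{planted graph} $G_n^\pi$ is obtained from $G_n$ by deleting every edge inside a part.

\begin{lemma}\label{lem:plant}
Let $a\sim u\log n$ be an integer. Suppose that the $k$ parts have size at most $a$ and cover $V$ vertices, of which $W$ lie in parts of size exactly $a$. Let $K\ge0$ and $x,y\in[0,2]$ satisfy
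\begin{equation}\label{eq:cond}
 v^2/n\le K+xw+y(v-w)\qquad\text{whenever }0\le w\le v\le V\text{ and }w\le W.
\end{equation}
Then, for large $n$ and every set $\cA$ of graphs on $[n]$,
\[
 \Pr(G_n\in\cA)\ge e^{-\Lambda}\,\Pr(G_n^\pi\in\cA)^2,
 \qquad\text{where}\quad
 \Lambda=K+k^2\left(\frac{e^{xa}}{\mu_a}+\frac{2a^2e^{ya}}{\mu_{a-1}}+\frac{a^7}{n^2}\right).
\]
\end{lemma}

\begin{proof}
Let $M$ be the number of pairs of vertices inside parts. The distribution of $G_n^\pi$ has density
\[
 L(G)=b^M\,\Pr_\pi(\text{every part of $\pi$ is independent in $G$})
\]
with respect to that of $G_n$. By the Cauchy--Schwarz inequality, it suffices to show that $\E[L(G_n)^2]\le e^\Lambda$.

By a \emph{family} we mean a collection of disjoint subsets of $[n]$, each of size between $2$ and $a$. Its \emph{type} is $\bfm=(m_2,\dots,m_a)$, where $m_j$ counts the members of size $j$. It \emph{fits} $\pi$ if each member lies inside a part of $\pi$. Let $\pi'$ be an independent copy of $\pi$. The intersections of size at least $2$ between parts of $\pi$ and parts of $\pi'$ form a family which fits both. Let $P(\bfm)$ be the probability that this family has type $\bfm$. When it does, exactly $2M-\sum_j m_j\binom j2$ pairs lie inside a part of $\pi$ or of $\pi'$, so
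\begin{equation}\label{eq:second}
 \E[L(G_n)^2]=\sum_\bfm P(\bfm)\prod_j b^{m_j\binom j2}.
\end{equation}

Fix $\bfm$ with $P(\bfm)>0$. Then $v=\sum_j jm_j$ and $w=am_a$ lie in the range covered by \eqref{eq:cond}. Let $g$ be the number of families of type $\bfm$, and let $f$ be the number of these that fit a given $\pi$. Writing $(n)_v=n!/(n-v)!$, we have
\[
 g=\frac{(n)_v}{\prod_j j!^{m_j}\,m_j!}
 \qquad\text{and}\qquad
 f\le\prod_j\frac{1}{m_j!}\left(k\binom aj\right)^{m_j}.
\]
By symmetry, each of the $g$ families fits $\pi$ with probability $f/g$, so the union bound gives $P(\bfm)\le f^2/g$. As $j!\,b^{\binom j2}\le n^j/\mu_j$, the term of \eqref{eq:second} indexed by $\bfm$ is at most
\[
 \frac{n^v}{(n)_v}\prod_j\frac1{m_j!}\left(\frac{k^2\binom aj^2}{\mu_j}\right)^{m_j}.
\]
Moreover,
\[
 \log\frac{n^v}{(n)_v}=\sum_{l\ge1}\sum_{i=0}^{v-1}\frac{i^l}{l\,n^l}
 \le\sum_{l\ge1}\frac{v^{l+1}}{l(l+1)n^l}\le\frac{v^2}n
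 \le K+xam_a+y\sum_{j<a}jm_j.
\]
The resulting bound factorises. Summing over each $m_j\ge0$ separately, we obtain
\[
 \log\E[L(G_n)^2]\le K+k^2\Biggl(\frac{e^{xa}}{\mu_a}+\sum_{j=2}^{a-1}T_j\Biggr),
 \qquad\text{where}\quad T_j=\frac{e^{yj}\binom aj^2}{\mu_j}.
\]

To bound the last sum, note that $b^a=n^{2+o(1)}$ and $T_j\le(e^2a^3b^{j/2}/n)^j$. Hence $T_j=O(a^6/n^2)$ for $2\le j\le8$, and $T_j\le n^{-j/4}$ for $9\le j\le2a/3$. These terms total at most $a^7/n^2$. For $2a/3<j\le a-2$,
\[
 \frac{T_{j+1}}{T_j}=\frac{e^y(a-j)^2\,b^j}{(j+1)(n-j)}\ge\frac{b^j}{an}\ge2,
\]
so the other terms total at most $2T_{a-1}\le2a^2e^{ya}/\mu_{a-1}$.
\end{proof}

\subsection{The chaining argument}

In the first application we plant only a few sets.

\begin{corollary}\label{cor:chain}
Let $a\sim u\log n$ be an integer, and let $n=n_0<n_1<\dots<n_J=N\le2n$. Suppose that $n_{i+1}=n_i+ar_i$ for $i<J$, where $r_i$ is an integer with $r_i^2\le\min\{\mu_a(n_i),\,n_i/a^2\}$. Then, for large $n$,
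\[
 \sum_{i=0}^J\ell_{n_i}\ge t_N-s_n-\frac{N-n}a.
\]
\end{corollary}

\begin{proof}
Plant $r_i$ sets of size $a$ in $G_{n_{i+1}}$. The graph on the remaining vertices is distributed as $G_{n_i}$, so with probability at least $0.9$ the planted graph has chromatic number at most $t_{n_i}+r_i$. Since $(ar_i)^2\le n_{i+1}$, Lemma~\ref{lem:plant} applies with $K=1$ and $x=y=0$. Using $r_i^2\le\mu_a(n_{i+1})$ and $\mu_a/\mu_{a-1}=n^{-1+o(1)}$, we find that $\Lambda\le2+o(1)$, uniformly in $i$. Therefore
\[
 \Pr\bigl(\chi(G_{n_{i+1}})\le t_{n_i}+r_i\bigr)\ge0.81e^{-2-o(1)}>0.1.
\]
By \eqref{eq:intervals}, this forces $s_{n_{i+1}}\le t_{n_i}+r_i$. Now sum over $i<J$.
\end{proof}

\subsection{Preliminaries for Theorem~\ref{thm:local}}

For an integer $a=\alpha_0(n)+O(1)$, Stirling's formula gives
\[
 \log\mu_a=a\left(\log\frac{en}a-\frac{a-1}u\right)-\frac12\log a+O(1)
 =\frac au(\alpha_0-a)+\left(u-\frac12\right)\log\log n+O(1).
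\]
In particular, $\mu(n)\to\infty$ if $u\ge1$. For every $p$, and $a$ as above, we have
\begin{equation}\label{eq:mu}
 \mu_a=n^{\alpha_0-a+o(1)}\qquad\text{and}\qquad e^a=n^{u+o(1)}.
\end{equation}
Let $\theta(n)=\alpha_0(n)-\alpha(n)$, so that $\mu(n)=n^{\theta(n)+o(1)}$, and put
\[
 \rho(n)=\begin{cases}\gamma(n)&\text{if }u\ge1,\\ \alpha(n)-1&\text{if }u<1.\end{cases}
\]
Our second application of Lemma~\ref{lem:plant} proves the part of Heckel's theorem~\cite{H18} that we need. The lower bounds are first moment arguments, as in Panagiotou and Steger~\cite{PS} and in~\cite{H18}.

\begin{lemma}\label{lem:value}
Suppose that $u\ge1$, or that $u<1$ and $\theta(n)$ stays in a fixed compact subset of $(u,1)$. Then whp $\chi(G_n)=n/\rho(n)+o(n/\log^2n)$.
\end{lemma}

\begin{proof}
Two applications of Theorem~\ref{thm:SS} with $\lambda=n/\log^3n$ show that
\begin{equation}\label{eq:boost}
 \text{if }\ \Pr\bigl(\chi(G_n)\le k\bigr)\ge\exp\bigl(-n^{1-\Omega(1)}\bigr),
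 \ \text{ then whp }\ \chi(G_n)\le k+2n/\log^3n.
\end{equation}

\emph{Case 1: $u\ge1$.} Fix an arbitrary $\delta\in(0,1)$. For the upper bound, let $k=\lceil n/(\gamma-\delta)\rceil$ and $a=\lceil n/k\rceil$. Plant a partition of $[n]$ into $k$ parts, of which $n-(a-1)k$ have size $a$ and the rest have size $a-1$. The proportion of vertices in parts of size $a$ is
\[
 d=\frac{ak}n\left(\frac nk-a+1\right)=\gamma-\delta-a+1+o(1),
\]
so $\alpha_0-a=u+d+\delta+o(1)$. If $0\le w\le v\le n$ and $w\le dn$, then
\[
 \frac{v^2}n=\frac{vw}n+\frac{v(v-w)}n\le dv+v-w,\qquad\text{and also}\qquad\frac{v^2}n\le v.
\]
As $u\ge1$, we may average these inequalities with weights $1/u$ and $1-1/u$ to get
\begin{equation}\label{eq:linear}
 \frac{v^2}n\le v+\frac{dv-w}u.
\end{equation}
This is \eqref{eq:cond} with $K=0$, $x=1+(d-1)/u$ and $y=1+d/u$. By \eqref{eq:mu}, both $e^{xa}/\mu_a$ and $e^{ya}/\mu_{a-1}$ are $n^{-1-\delta+o(1)}$, so $\Lambda=n^{1-\delta+o(1)}$. The planted graph is always $k$-colourable. By Lemma~\ref{lem:plant} and \eqref{eq:boost}, whp $\chi(G_n)\le k+2n/\log^3n$.

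For the lower bound, let instead $k=\lfloor n/(\gamma+\delta)\rfloor$. There are at most $k^n/k!$ partitions of $[n]$ into $k$ non-empty parts, and by convexity each has at least $n(n/k-1)/2$ pairs inside parts. Since $\log k=\gamma/u+o(1)$ and $\log k!\sim n/u$,
\[
 \Pr\bigl(\chi(G_n)\le k\bigr)\le\frac{k^n}{k!}\,e^{-n(\gamma+\delta-1)/u}=e^{-\delta n/u+o(n)}\to0.
\]
As $\delta$ was arbitrary, this completes the first case.

\emph{Case 2: $u<1$.} Plant $k=\lfloor n/a\rfloor$ parts of size $a=\alpha-1$, so that the planted graph is $(k+a)$-colourable. Condition \eqref{eq:cond} holds with $K=0$ and $x=y=1$, and \eqref{eq:mu} gives $\Lambda=n^{1+u-\theta+o(1)}=n^{1-\Omega(1)}$. The upper bound follows from Lemma~\ref{lem:plant} and \eqref{eq:boost}.

Finally, $\mu_{\alpha+1}\to0$ and $\mu_\alpha\le n^{1-\Omega(1)}$. By Markov's inequality, whp there is no independent set of size $\alpha+1$, and there are at most $n/\log^2n$ of size $\alpha$. Then $n\le(\alpha-1)\chi(G_n)+n/\log^2n$, which gives the lower bound.
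\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

By assumption $uC<\eps$. Fix any $\eta\in(0,1)$ with $\eps-u\eta>uC$. It suffices to find a suitable $n^*\in[n,(1+\eta)n]$ when $n$ is large, for we may then let $\eta\to0$ slowly.

Put $a=\alpha(n)$. We have $\theta(n)\le1-\eps+o(1)$, and also $\theta(n)\ge u+\eps-o(1)$ if $u<1$. For $n\le m\le(1+\eta)n$,
\begin{equation}\label{eq:drift}
 0\le\alpha_0(m)-\alpha_0(n)=\gamma(m)-\gamma(n)\le u\eta<\eps.
\end{equation}
So throughout this range $\alpha(m)=a$, Lemma~\ref{lem:value} applies, $\mu(m)\le m^{1-\Omega(1)}$, and $\mu(m)\ge\mu(n)\to\infty$.

Starting from $n_0=n$, define $r_i=\lfloor\sqrt{\mu(n_i)}\rfloor$ and $n_{i+1}=n_i+ar_i$, and stop at the last term $N=n_J$ not exceeding $(1+\eta)n$. The steps have size $o(n)$, so $N\sim(1+\eta)n$ and $\sum_{i=0}^Jr_i\sim\eta n/a$. By Lemma~\ref{lem:value} and \eqref{eq:intervals},
\[
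 s_n\le n/\rho(n)+o(n/a^2)\qquad\text{and}\qquad t_N\ge N/\rho(N)-o(n/a^2).
\]
Since $1/\rho=1/a+(a-\rho)/a^2+O(a^{-3})$ for $\rho=a+O(1)$, Corollary~\ref{cor:chain} gives
\[
 \sum_{i=0}^J\ell_{n_i}\ge\bigl(B-o(1)\bigr)\frac n{a^2},
 \qquad\text{where}\quad B=(1+\eta)\bigl(a-\rho(N)\bigr)-\bigl(a-\rho(n)\bigr).
\]
If $u\ge1$, then $a-\rho(n)=u+1-\theta(n)\ge u+\eps-o(1)$, and \eqref{eq:drift} yields
\[
 B\ge\eta(u+\eps)-(1+\eta)u\eta-o(1)=\eta(\eps-u\eta)-o(1).
\]
If $u<1$, then $B=\eta$, so the same bound holds. Comparing $\sum_i\ell_{n_i}$ with $\sum_ir_i$, we find an index $i$ with
\[
 \ell_{n_i}\ge\bigl(\eps-u\eta-o(1)\bigr)\frac{r_i}a>C\,\frac{\sqrt{\mu(n_i)}}{\log n_i},
\]
because $r_i\sim\sqrt{\mu(n_i)}$ and $a\sim u\log n_i$. Take $n^*=n_i$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\eps\in(0,1/2)$ with $1-2\eps>2c$ and, if $u<1$, with $1-2\eps>u+\eps$. As $\alpha_0(n)$ tends to infinity with increments tending to zero, there is a sequence of integers $n$ along which $\theta(n)\to1-2\eps$. Theorem~\ref{thm:local} applies to this sequence. Since $n^*\sim n$, we have $\alpha_0(n^*)=\alpha_0(n)+o(1)$, and so $\theta(n^*)\to1-2\eps$. Hence, for all large $n$ in the sequence, $\ell_{n^*}\ge(n^*)^{1/2-\eps-o(1)}>(n^*)^c$.\qed

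\section{Proof of Theorem~\ref{thm:log}}\label{s:log}

Now $p=1/2$, so $2<u<3$. We use Corollary~\ref{cor:chain} again. In~\cite{HR} the growth of the chromatic number is obtained by constructing and differentiating a smooth approximation to $k_{a-1}(n)$. We shall instead compare the first moments at the two ends of the chain directly.

For each large integer $a$, choose $n$ with $\alpha_0(n)=a+1+o(1)$ and $\mu_a(n)\sim n/(10a^2)$. This is possible by \eqref{eq:mu}, since $\mu_a(n+1)\sim\mu_a(n)$ when $\alpha_0(n)=a+O(1)$. Put
\[
 r=\lfloor\sqrt{\mu_a(n)}\rfloor,\quad R=10r^2,\quad N=n+aR,\quad
 D=\left\lfloor\frac{R\log a}{4a^2}\right\rfloor,\quad k=k_{a-1}(n)-1.
\]
Then $R\sim n/a^2$ and $\mu_a(N)\sim(N/n)^a\mu_a(n)\sim eR/10$. As $2^a=\Theta(n^2/a^2)$, we also have $\mu_{a+1}(n)\le\mu_{a+1}(N)=O(1/a)$.

By Markov's inequality, with probability at least $0.8$ the graph $G_n$ has at most $R$ independent sets of size $a$ and none larger. In that event $\chi(G_n)\le\chi_{a-1}(G_n)\le\chi(G_n)+R$. Lemma~\ref{lem:value} and \eqref{eq:hyp} therefore give $\gamma-1-o(1)\le n/k\le\gamma+o(1)$. Since $\gamma=a-u+o(1)$,
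\begin{equation}\label{eq:mean}
 a-4\le n/k\le a-2.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $k'=k+R+D$. Whp $G_N$ has no partition into $k'$ non-empty independent sets of size at most $a$ in which at most $R/2$ sets have size $a$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The probability that $G_N$ has more than $R/2$ independent sets of size $a$, or one of size $a+1$, is at most $e/5+o(1)$. By Lemma~\ref{lem:compare}, $\Pr(\chi(G_N)\le k')<0.9$, so $t_N>k+R+D$. On the other hand, $D=\Theta(n\log\log n/\log^4n)$ and $\chi\le\chi_{a-1}$, so \eqref{eq:hyp} gives $s_n\le k+o(D)$.

Apply Corollary~\ref{cor:chain} with $n_i=n+iar$ for $0\le i\le10r$. We get $\sum_i\ell_{n_i}\ge(1-o(1))D$, so for some $i$,
\[
 \ell_{n_i}\ge\frac D{11r}=\Theta\left(\frac{\sqrt n\log\log n}{\log^3n}\right),
\]
with absolute implied constants. Since $n_i\sim n$ and $a$ is arbitrarily large, the theorem follows.
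\end{proof}

\subsection{Proof of Lemma~\ref{lem:compare}}

Let $\omega_i=2^{-\binom i2}/i!$. For $z>0$, put $F=\sum_{i=1}^{a-1}\omega_iz^i$ and $\nu_i=\omega_iz^i/F$ for $1\le i\le a$. Then $(\nu_1,\dots,\nu_{a-1})$ is a probability distribution, and by continuity we may choose $z$ so that its mean is $n/k$. (This is the optimal profile of~\cite{HR}.)

By \eqref{eq:mean}, $\nu_{a-4}+\dots+\nu_{a-1}\ge1/4$. The ratios $\nu_{i+1}/\nu_i=z2^{-i}/(i+1)$ decrease with $i$, and those with $a-5\le i\le a-1$ are within a constant factor of one another. They cannot tend to $0$ along a subsequence, by the inequality just noted. Nor can they tend to infinity, for then the mean would be $a-1-o(1)$. Hence $z=\Theta(a2^a)$, and
\begin{equation}\label{eq:nu}
 \nu_i=\Theta(1)\quad\text{for }a-5\le i\le a,\qquad F=\omega_az^a/\nu_a\le e^{a^2}.
\end{equation}

Let $S_j$ be the sum of the first $j$ terms in a sequence of independent samples from this distribution. Each sample has variance at most $a^2$, and $a^2k=o(R^2)$, so by Chebyshev's inequality $S_{k-R}$ is whp within $R$ of its mean. In that event, by \eqref{eq:mean}, $n-S_{k-R}$ can be written as a sum of $R$ integers in $[a-5,a-1]$. So \eqref{eq:nu} gives $\Pr(S_k=n)\ge e^{-O(R)}$. Summing over the sizes of the parts, and recalling that $k<k_{a-1}(n)$, we have
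\begin{equation}\label{eq:start}
 1>E_{n,k,a-1}=\frac{n!\,F^k}{k!\,z^n}\,\Pr(S_k=n)\ge e^{-O(R)}\,\frac{n!\,F^k}{k!\,z^n}.
\end{equation}

In the same way, the expected number of partitions of $G_N$ of the kind described in the lemma is
\[
 \frac{N!\,F^{k'}}{k'!\,z^N}\sum_{m\le R/2}\binom{k'}m\nu_a^m\,\Pr(S_{k'-m}=N-am).
\]
The sum is at most $e^{O(R)}(2ek'/R)^{R/2}=e^{O(R)}a^{R/2}$. Also $N^aF/z^a=N^a\omega_a/\nu_a=O(\mu_a(N))=O(k/a)$, and $F^D\le a^{R/4}$ by \eqref{eq:nu}. So \eqref{eq:start} bounds the factor in front of the sum by
\[
 e^{O(R)}\left(\frac{N^aF}{kz^a}\right)^RF^D\le e^{O(R)}a^{-3R/4}.
\]
The expectation is thus at most $e^{O(R)}a^{-R/4}$, which tends to $0$.\qed

\end{document}
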